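\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\ii}{\mathbf i}
\newcommand{\slf}{\mathfrak{sl}(4)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The infinitesimal projective rigidity of\\ almost all Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heusener and Porti showed that a hyperbolic $3$--manifold which is infinitesimally projectively rigid relative to its cusps has infinitely many projectively rigid Dehn fillings. We prove that, for one cusp, all but finitely many fillings are rigid. For several cusps, the exceptions lie in the zero sets of finitely many integral multilinear forms in the filling coefficients.

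With no rigidity assumption, we also prove that the space of infinitesimal projective deformations has the same dimension for all but finitely many fillings of a one-cusped manifold. The proofs are arithmetic. We apply the results to the figure eight knot, the Whitehead link and two-bridge knots.

\medskip
\noindent\emph{MSC:} 57K32; 53A20; 11G50\\
\emph{Keywords:} Projective structures; Dehn filling; infinitesimal deformations; heights.
\end{abstract}

\section{Introduction}

Through the Klein model, every closed hyperbolic $3$--manifold is also a real projective manifold. Unlike the hyperbolic structure, the projective one can sometimes be deformed, for instance by bending along a totally geodesic surface \cite{JM}. The computations of Cooper, Long and Thistlethwaite \cite{CLT} suggest that this is rare. We show that it is indeed exceptional among the Dehn fillings of a cusped manifold that is itself rigid.

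Let $N$ be a compact orientable $3$--manifold whose interior is hyperbolic of finite volume. A finite dimensional representation $V$ of $PSL_2(\CC)\cong SO_0(3,1)$ becomes a $\pi_1(N)$--module through the holonomy. The main example is the adjoint action on $\slf=\mathfrak{sl}(4,\RR)$.

\begin{definition}
The \emph{cuspidal dimension} of $N$ with coefficients in $V$ is
$$c(N;V)=\dim\ker\big(H^1(N;V)\to H^1(\partial N;V)\big).$$
Following \cite{HP}, $N$ is \emph{infinitesimally projectively rigid relative to the cusps} if $c(N;\slf)=0$. When $N$ is closed, the last four words of this name are dropped.
\end{definition}

For closed $N$ the condition is $H^1(N;\slf)=0$, and by Weil's theorem \cite{Weil} it prevents any deformation of the projective structure.

Heusener and Porti proved that if $M$ is infinitesimally projectively rigid relative to the cusps, then infinitely many Dehn fillings on $M$ are infinitesimally projectively rigid \cite[Theorem~1.4]{HP}. They obtained such fillings along certain lines in the plane of coefficients, and asked whether there can also be infinitely many non-rigid ones. Daly \cite{Daly} certified the rigidity of about two thousand fillings of the figure eight knot, as evidence that all its hyperbolic manifold fillings are rigid. He also reports a forthcoming result of Ballas, Danciger and Lee for long slopes in a sector.

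From now on $M$ is compact and orientable, with boundary tori $T_1,\dots,T_k$ and with hyperbolic interior of finite volume. Fix a basis $\mu_i,\lambda_i$ of each $\pi_1(T_i)$ and an integer $1\le r\le k$. For
$$s=(s_1,\dots,s_r),\qquad s_i=(p_i,q_i)\in\ZZ^2\setminus\{0\},$$
let $M(s)$ be obtained by filling $T_i$ along $\gamma_i=\mu_i^{p_i}\lambda_i^{q_i}$ for $i\le r$. If some $s_i$ is not primitive, $M(s)$ is an orbifold, and we use the cohomology of its orbifold fundamental group. Our main result is the following.

\begin{thm}\label{thm:main}
There is a finite set $\mathcal F$ of nonzero multilinear forms $(\ZZ^2)^r\to\ZZ$ with the following property. If $F(s)\ne0$ for every $F\in\mathcal F$, then $M(s)$ is hyperbolic and
$$c(M(s);\slf)\le c(M;\slf).$$
In particular, if $M$ is infinitesimally projectively rigid relative to the cusps, then so is every such $M(s)$.
\end{thm}

A nonzero linear form on $\ZZ^2$ vanishes on only one slope. So for one cusp the question of Heusener and Porti has a negative answer:

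\begin{cor}\label{cor:one}
If $M$ has one cusp and is infinitesimally projectively rigid relative to it, then all but finitely many manifolds obtained by Dehn filling on $M$ are infinitesimally projectively rigid.
\end{cor}

For any number of cusps, the rigid fillings have density one:

\begin{cor}\label{cor:count}
Let $M$ be infinitesimally projectively rigid relative to its $k$ cusps. Among the $\asymp X^{2k}$ closed manifolds $M(s)$ with all $s_i$ primitive and $|s_i|\le X$, only $O(X^{2k-2})$ are non-hyperbolic or fail to be infinitesimally projectively rigid.
\end{cor}

When a single cusp is filled, the cuspidal dimension stabilizes, whatever the manifold and the coefficients.

\begin{thm}\label{thm:constant}
Let $r=1$, and let $V$ be any finite dimensional representation of the real Lie group $PSL_2(\CC)$. Then $c(M(s);V)$ takes the same value for all $s\in\ZZ^2$ outside finitely many lines through the origin.
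\end{thm}

\begin{cor}\label{cor:dichotomy}
If a one-cusped manifold has infinitely many slopes with infinitesimally projectively rigid filling, then all but finitely many slopes have this property.
\end{cor}

Thus ``infinitely many'' can be replaced by ``all but finitely many'' in the one-cusped case of \cite[Theorem~1.5]{HP}, whose hypothesis is the rigidity of one filling in the hyperbolic Dehn filling space. Here are some concrete cases.

\begin{prop}\label{prop:examples}
All but finitely many Dehn fillings on the figure eight knot are infinitesimally projectively rigid. All but finitely many fillings on one component of the Whitehead link are infinitesimally projectively rigid relative to the remaining cusp.
\end{prop}

\begin{prop}\label{prop:so41}
All but finitely many Dehn fillings $N$ on a hyperbolic two-bridge knot satisfy $H^1(N;\mathfrak{so}(4,1))=0$.
\end{prop}

Kapovich \cite{Kapovich} proved this vanishing for infinitely many fillings, and Scannell \cite{Scannell} extended his result to other manifolds. Francaviglia and Porti \cite{FP} proved local rigidity in $SO(4,1)$ for almost all fillings. Proposition~\ref{prop:so41} is the infinitesimal strengthening of their statement for two-bridge knots.

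\medskip

The method of \cite{HP}, which goes back to \cite{Kapovich}, places the non-rigid fillings in a proper real analytic subset of the Dehn filling space. The difficulty is to control the integer points of that subset. We keep the cohomological framework of \cite{HP}, but argue arithmetically. A non-rigid filling $s$ satisfies a multilinear equation whose coefficients are computed from the holonomy of $M(s)$. These coefficients are algebraic numbers of bounded height. Since $s$ is rational, it also satisfies all Galois conjugates of the equation, and this forces one of finitely many rational equations.

The bound on the height of Dehn filling points is due to Jeon \cite{Jeon}, who adapted Habegger's proof of the bounded height conjecture \cite{Habegger}. For curves in tori such bounds go back to Bombieri, Masser and Zannier \cite{BMZ}. We include a proof along Habegger's lines, because we need the bound for matrix entries and for partial fillings. Theorem~\ref{thm:constant} uses in addition a theorem of Maurin \cite{Maurin} on unlikely intersections. Results of that kind have been applied to other questions on Dehn fillings by Jeon; see for instance \cite{AJ}.

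\medskip

Section~\ref{sec:slice} realizes Thurston's slice as an open subset of an algebraic set, and Section~\ref{sec:height} contains the height estimates. In Section~\ref{sec:cohomology} we express the cohomology of a filling in terms of an isotropic subspace. Theorem~\ref{thm:main} is proved in Section~\ref{sec:forms} and Theorem~\ref{thm:constant} in Section~\ref{sec:single}. Section~\ref{sec:examples} treats the examples and the sharpness of the statements.

\section{Thurston's slice as an algebraic set}\label{sec:slice}

In this section we fix coordinates on the deformation space. Let $\Gamma=\pi_1(M)$, with a fixed finite presentation, and let $\rho_0\colon\Gamma\to SL_2(\CC)$ be a lift of the holonomy. We use the hyperbolic Dehn filling theorem in the following form \cite{Thurston,NZ}, \cite[Appendix~B]{BP}.

\begin{thm}[Thurston]\label{thm:thurston}
On a polydisc $\mathcal U\subset\CC^k$ centered at $0$ there are a holomorphic family of representations $\rho_u\colon\Gamma\to SL_2(\CC)$ extending $\rho_0$, and holomorphic functions $\tau_i$, even in each variable and nowhere real, with the following properties. Put $v_i=\tau_i(u)u_i$.
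\begin{enumerate}[(i)]
\item The matrices $\rho_u(\mu_i)$ and $\rho_u(\lambda_i)$ have a common eigenvector with eigenvalues $\xi_i(u)=\pm e^{u_i/2}$ and $\eta_i(u)=\pm e^{v_i/2}$. The signs do not depend on $u$.
\item Taking characters gives a homeomorphism from $\mathcal U/\{\pm1\}^k$ onto a neighborhood of the character of $\rho_0$.
\item If $\min_i|s_i|$ is large, there is a point $u(s)\in\mathcal U$ with
$$p_iu_i+q_iv_i=2\pi\ii\quad(i\le r),\qquad u_j=0\quad(j>r).$$
Moreover $M(s)$ is hyperbolic, its holonomy is induced by $\rho_{u(s)}$, and $u(s)\to0$ as $\min_i|s_i|\to\infty$.
\end{enumerate}
\end{thm}

Let $U=\{u\in\mathcal U\mid u_j=0\text{ for }j>r\}\subset\CC^r$. We shall shrink $U$ finitely many times. We call $s$ \emph{long} if $\min_i|s_i|\ge R$, where $R$ is large enough for (iii) to apply with $u(s)\in U$.

Choose $g_1,g_2\in\Gamma$ whose holonomies are loxodromic and have no common fixed point. Call $\rho$ \emph{normalized} if $\rho(g_1)$ is diagonal and the upper right entry of $\rho(g_2)$ is $1$. After a conjugation depending holomorphically on $u$, all $\rho_u$ are normalized. Two normalized representations close to $\rho_0$ with the same character are equal. Indeed they are irreducible, hence conjugate, and the two conditions force the conjugating matrix to be $\pm I$.

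Let $Z$ be the set of tuples $(\rho,\xi_1,\eta_1,\dots,\xi_r,\eta_r)$, with $\rho\colon\Gamma\to SL_2(\CC)$ a normalized representation and $\xi_i,\eta_i\in\CC^*$, such that
\begin{align*}
\tr\rho(\mu_i^a\lambda_i^b)&=\xi_i^a\eta_i^b+\xi_i^{-a}\eta_i^{-b}&&(i\le r,\ a,b\in\ZZ),\\
\tr\rho(\mu_j)&=\tr\rho_0(\mu_j)=\pm2&&(j>r).
\end{align*}
This is an affine algebraic set defined over $\QQ$. As coordinates we take the entries of the images of the generators, together with $\xi_i^{\pm1}$ and $\eta_i^{\pm1}$. Put $y(u)=(\rho_u,\xi_1(u),\eta_1(u),\dots,\xi_r(u),\eta_r(u))\in Z$.

\begin{lemma}\label{lem:slice}
After shrinking $U$:
\begin{enumerate}[(i)]
\item The map $u\mapsto y(u)$ is a holomorphic embedding onto a subset of $Z$ that is open in the classical topology.
\item For all $(\alpha_i,\beta_i)\in\RR^2\setminus\{0\}$, the map $u\mapsto(\alpha_iu_i+\beta_iv_i)_{i\le r}$ has invertible differential at every point of $U$.
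\item For long $s$, the point $y_s=y(u(s))$ has algebraic coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $u_i=\log\xi_i^2$ gives a holomorphic left inverse, so for (i) it suffices to show that the image contains a neighborhood of $y(0)$. Let $(\rho,\xi_i,\eta_i)\in Z$ be close to $y(0)$. By Theorem~\ref{thm:thurston}(ii) and the normalization, $\rho=\rho_u$ for some small $u$, and the trace conditions give $u_j=0$ for $j>r$. By linear independence of the characters of $\ZZ^2$, the pair $(\xi_i,\eta_i)$ equals $(\xi_i(u),\eta_i(u))$ or its inverse. Changing the sign of $u_i$ inverts this pair and changes nothing else. This proves (i).

For (ii) we may take each $(\alpha_i,\beta_i)$ on the unit circle. At $u=0$ the differential is diagonal, with entries $\alpha_i+\beta_i\tau_i(0)\ne0$. The assertion follows by compactness.

By (i) and (ii), $y_s$ is an isolated point of the subset of $Z$ given by $\xi_i^{2p_i}\eta_i^{2q_i}=1$, $i\le r$. This subset is defined over $\QQ$, which gives (iii).
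\end{proof}

\section{The height of the Dehn filling points}\label{sec:height}

The goal of this section is to bound the height of $y_s$ independently of $s$.

\subsection{Heights and linear algebra}

We regard $\Qb$ as a subfield of $\CC$, and $h$ denotes the absolute logarithmic Weil height \cite[Chapter~1]{BG}. For a tuple $x$, $h(x)$ is the height of $(1:x_1:\dots:x_n)$, so that $\max_i h(x_i)\le h(x)\le\sum_i h(x_i)$. For algebraic numbers $x,x'$ and $a\in\ZZ$,
$$h(xx')\le h(x)+h(x'),\quad h(x+x')\le h(x)+h(x')+\log2,\quad h(x^a)=|a|h(x).$$
The height is invariant under $\operatorname{Gal}(\Qb/\QQ)$, and in particular under complex conjugation.

Consequently, a bounded number of field operations applied to numbers of bounded height produces numbers of bounded height. So if a family of matrices has bounded size and bounded height, then their minors and their reduced row echelon forms have bounded height, and their kernels and images have bases of bounded height.

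\begin{lemma}\label{lem:rational}
Given $n$ and $B$, there is a finite set $\mathcal F\subset\ZZ^n\setminus\{0\}$ with the following property. If $x\in\QQ^n$ satisfies $g\cdot x=0$ for some nonzero $g\in\Qb^n$ with $h(g)\le B$, then $F\cdot x=0$ for some $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $W\subset\Qb^n$ be the span of the Galois conjugates of $g$. Since $x$ is rational, $w\cdot x=0$ for all $w\in W$. The space $W$ is nonzero and is spanned by at most $n$ conjugates of $g$. Hence its basis in reduced row echelon form has height bounded in terms of $n$ and $B$. This basis is unique and $W$ is Galois invariant, so the basis is rational. There are only finitely many rational vectors of bounded height. Take for $F$ the first basis vector with its denominators cleared.
\end{proof}

\subsection{A height inequality}

The next two lemmas give a version of an inequality of Habegger \cite{Habegger}.

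\begin{lemma}\label{lem:hypersurface}
Let $P\in\Qb[x_1,\dots,x_d,t]$ be irreducible, of degree $D\ge1$ in $t$ and of total degree $E$ in $x$. There is a constant $C$ such that
$$h(t)\le\frac{2dE}{D}\,h(x)+C$$
at all algebraic points of a dense Zariski open subset of $\{P=0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal P(b,a)$ be the space of polynomials of total degree at most $b$ in $x$ and of degree less than $a$ in $t$. Its dimension is $aN(b)$, where $N(b)=\binom{b+d}{d}$. Take $b=2dE$ and consider the linear map
\begin{align*}
\mathcal P(b,D)^2&\longrightarrow\mathcal P(b,3D)\,/\,P\cdot\mathcal P(b-E,2D),\\
(A,B)&\longmapsto t^{2D}B-A.
\end{align*}
The source has dimension $2DN(b)$ and the target $3DN(b)-2DN(b-E)$. Since
$$\frac{N(b-E)}{N(b)}=\prod_{j=1}^d\Big(1-\frac{E}{b+j}\Big)>\Big(1-\frac1{2d}\Big)^d\ge\frac12,$$
the kernel contains some $(A,B)\ne(0,0)$. A nonzero multiple of $P$ has degree at least $D$ in $t$. So if $P$ divided $B$, we would get $B=0$ and then $A=0$. Hence $B$ does not vanish identically on $\{P=0\}$.

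Where $P=0$ and $B\ne0$ we have $t^{2D}=A/B$. The usual estimate for the height of the point $(A:B)$ gives
$$2D\,h(t)\le b\,h(x)+(D-1)h(t)+C',$$
with $C'$ depending only on $A$ and $B$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:inequality}
Let $Y\subset\mathbf A^n$ be an irreducible variety over $\Qb$ of dimension $d\ge1$. Let $f\colon Y\to\mathbf A^d$ be a dominant morphism of degree $\Delta$, given by polynomials over $\Qb$ of degree at most $e$. There is a constant $C$ such that
$$h(y)\le\frac{2dn\deg(Y)\,e^{d-1}}{\Delta}\,h(f(y))+C$$
at all algebraic points of a dense Zariski open subset of $Y$.
\end{lemma}

\begin{proof}
Let $t$ be one of the $n$ coordinates. The closure of the image of $(f,t)$ is an irreducible hypersurface $H=\{P=0\}\subset\mathbf A^{d+1}$. Let $D$ and $E$ be its degrees as in Lemma~\ref{lem:hypersurface}. The map $Y\to H$ has degree $\delta=\Delta/D$, so its fibers have exactly $\delta$ points outside a closed subset $S\subset H$ of dimension at most $d-1$.

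We claim that $E\delta\le\deg(Y)e^{d-1}$. We may assume $E\geq 1$. For general $t_0$, the polynomial $P(\cdot,t_0)$ is squarefree of degree $E$, and $S\cap\{t=t_0\}$ has codimension at least $2$ in $\mathbf A^d\times\{t_0\}$. So a general line in $\mathbf A^d\times\{t_0\}$ meets $H$ in $E$ distinct points, none of them in $S$. The preimage of this line in $Y$ consists of $E\delta$ points. It is cut out by one linear equation and $d-1$ equations of degree at most $e$, and B\'ezout's inequality proves the claim.

Thus $E/D\le\deg(Y)e^{d-1}/\Delta$. Apply Lemma~\ref{lem:hypersurface} and sum over the coordinates.
\end{proof}

\subsection{The height bound}

\begin{thm}[cf.\ Jeon \cite{Jeon}]\label{thm:height}
The points $y_s$, for long $s$, have bounded height.
\end{thm}

\begin{proof}
Suppose that $h(y_s)\to\infty$ along a sequence of long $s$. Passing to a subsequence, we may assume that $s_i/|s_i|$ converges to a unit vector $(\alpha_i,\beta_i)$ for each $i$. Among the Zariski closed subsets of $Z$, defined over $\Qb$, that contain infinitely many terms of the sequence, choose a minimal one $Y$. It is irreducible, of dimension $d\ge1$. Discard the terms outside $Y$. Then every proper closed subset of $Y$ defined over $\Qb$ contains only finitely many terms.

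By Lemma~\ref{lem:slice}(i), $Y\cap y(U)$ is a nonempty open subset of $Y$ in the classical topology, so it contains a smooth point $y_*$ of $Y$. By Lemma~\ref{lem:slice}(ii), there is a set $I\subset\{1,\dots,r\}$ with $d$ elements such that
$$g=(\alpha_iu_i+\beta_iv_i)_{i\in I}$$
is a local coordinate system on $Y$ at $y_*$.

For a large integer $Q$, choose integers $a_i,b_i$ with $|a_i-Q\alpha_i|\le\frac12$ and $|b_i-Q\beta_i|\le\frac12$. Define
$$f\colon Y\to\mathbf A^d,\qquad f=(\xi_i^{2a_i}\eta_i^{2b_i})_{i\in I}.$$
This map is given by polynomials of degree at most $5Q$. We shall see that its degree is large, while the height of $f(y_s)$ is small.

Near $y_*$ we have $f=\exp(Qg_Q)$ componentwise, where
$$g_Q=\big((a_iu_i+b_iv_i)/Q\big)_{i\in I}.$$
As $Q\to\infty$, $g_Q$ tends to $g$ in the $C^1$ topology on a fixed neighborhood of $y_*$. Hence, for large $Q$, it maps a smaller fixed neighborhood biholomorphically onto a set containing a ball of fixed radius $\varepsilon$. A ball of radius $Q\varepsilon$ in $\CC^d$ contains at least $c_0Q^d$ points congruent to its center modulo $2\pi\ii\,\ZZ^d$, with $c_0>0$ independent of $Q$. So $f$ is a local biholomorphism at $c_0Q^d$ or more points of one fiber. It follows that $f$ is dominant, of degree at least $c_0Q^d$. By Lemma~\ref{lem:inequality}, all but finitely many terms of the sequence satisfy
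\begin{equation}\label{eq:upper}
h(y_s)\le\frac{C_1}{Q}\,h(f(y_s))+C_Q,
\end{equation}
where $C_1$ is independent of $Q$, and $C_Q$ is independent of $s$.

At $y_s$ we have $\xi_i^{2p_i}\eta_i^{2q_i}=1$. Therefore, for every $\kappa\in\QQ$,
$$h(\xi_i^{2a_i}\eta_i^{2b_i})\le2|a_i-\kappa p_i|\,h(\xi_i)+2|b_i-\kappa q_i|\,h(\eta_i),$$
as one sees by raising $\xi_i^{2a_i}\eta_i^{2b_i}$ to the denominator of $\kappa$. For fixed $Q$ and $s$ far along the sequence, a rational $\kappa$ close to $Q/|s_i|$ makes both absolute values at most $1$. Hence $h(f(y_s))\le4d\,h(y_s)$.

Fix a large $Q>8dC_1$. Then \eqref{eq:upper} gives $h(y_s)\le2C_Q$ for all but finitely many terms, a contradiction.
\end{proof}

\section{The cohomology of a filling}\label{sec:cohomology}

In this section we compare the cohomology of $M(s)$ with that of $M$. The arguments extend those of \cite[Section~5]{HP} to all coefficients.

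\subsection{The coefficients}

Cuspidal dimensions are additive in $V$ and unchanged by complexification. Every finite dimensional complex representation of the real Lie group $PSL_2(\CC)$ is a direct sum of representations
$$V_{m,n}=\Sym^m\CC^2\otimes\overline{\Sym^n\CC^2},\qquad m+n\text{ even}.$$
For example,
\begin{equation}\label{eq:sl4}
\slf\otimes\CC=V_{2,0}\oplus V_{0,2}\oplus V_{2,2}.
\end{equation}
Fix $V=V_{m,n}$. It carries an invariant nondegenerate symmetric bilinear form $\beta$, with rational coefficients in the monomial basis. Write $V_u$ for the $\Gamma$--module defined by $\rho_u$, and put
$$c(u)=\dim\ker\big(H^1(M;V_u)\to H^1(\partial M;V_u)\big).$$
Thus $c(0)=c(M;V)$.

\begin{lemma}\label{lem:semicont}
If $m$ and $n$ are even, then $c(u)\le c(0)$ for all small $u$.
\end{lemma}

\begin{proof}
By Poincar\'e--Lefschetz duality, the image of $H^1(M;V_u)$ has half the dimension of $H^1(\partial M;V_u)$. Duality and $\chi(T_i)=0$ give $\dim H^1(T_i;V_u)=2\dim H^0(T_i;V_u)$. Hence
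$$c(u)=\dim H^1(M;V_u)-\sum_{i=1}^k\dim H^0(T_i;V_u).$$
The first term is upper semi-continuous, since cocycles and coboundaries are the kernel and the image of matrices depending continuously on $u$.

At $u=0$, the group $\pi_1(T_i)$ acts through a lattice in a unipotent subgroup isomorphic to $\CC$. A vector fixed by the lattice is fixed by the whole subgroup, so $H^0(T_i;V_0)$ is the highest weight line. For any small $u$ we have $H^0(T_i;V_u)\ne0$. Indeed, if $u_i=0$ the action is unipotent, and if $u_i\ne0$ it is diagonalizable and fixes a vector of weight zero. The inequality follows.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $u$ be small, with $u_i\ne0$.
\begin{enumerate}[(i)]
\item If $m$ and $n$ are odd, then $H^1(T_i;V_u)=0$.
\item If $m$ and $n$ are even, then $H^0(T_i;V_u)$ is a line $\CC e_i$ with $\beta(e_i,e_i)\ne0$, and its inclusion in $V_u$ induces an isomorphism
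$$\operatorname{Hom}(\pi_1(T_i),\CC e_i)\cong H^1(T_i;V_u).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Diagonalizing $\rho_u(\pi_1(T_i))$ splits $V$ into lines indexed by pairs $(a,b)$, with $a\in\{-m,-m+2,\dots,m\}$ and $b\in\{-n,-n+2,\dots,n\}$. On such a line $\mu_i$ and $\lambda_i$ act by
$$e^{(au_i+b\bar u_i)/2}\qquad\text{and}\qquad e^{(av_i+b\bar v_i)/2}.$$
For small $u$ both numbers equal $1$ only if both exponents vanish. As $v_i/u_i$ is not real, this means $a=b=0$. A nontrivial character of $\ZZ^2$ has no cohomology, so only the line $(0,0)$ contributes. It occurs exactly when $m$ and $n$ are even, and it is $\beta$--orthogonal to all the other lines.
\end{proof}

\subsection{An isotropic subspace}

Let $s$ be long and $u=u(s)$. Put
$$K_s=\ker\Big(H^1(\Gamma;V_u)\to\bigoplus_{j>r}H^1(T_j;V_u)\Big).$$
If $m$ and $n$ are even, choose the vectors $e_i$ of Lemma~\ref{lem:torus} for $i\le r$. Let $L_s\subset(\CC^2)^r$ be the image of $K_s$ under the map
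\begin{equation}\label{eq:restriction}
[z]\longmapsto(w_i,w_i')_{i\le r}=\big(\beta(z(\mu_i),e_i),\,\beta(z(\lambda_i),e_i)\big)_{i\le r}.
\end{equation}
By Lemma~\ref{lem:torus}, these are linear coordinates on $\bigoplus_{i\le r}H^1(T_i;V_u)$. If $m$ and $n$ are odd, put $L_s=0$.

\begin{lemma}\label{lem:formula}
We have
$$c(M(s);V)=c(u(s))+\dim\{w\in L_s\mid p_iw_i+q_iw_i'=0\text{ for all }i\le r\}.$$
\end{lemma}

\begin{proof}
The group $\pi_1(M(s))$ is the quotient of $\Gamma$ by the normal closure of $\gamma_1,\dots,\gamma_r$, and these elements act trivially on $V_u$. So $z(\gamma_i)$ depends only on the class of the cocycle $z$, and $H^1(M(s);V)$ is the subspace of $H^1(\Gamma;V_u)$ where all $z(\gamma_i)$ vanish. Hence $c(M(s);V)$ is the dimension of the subspace of $K_s$ where all $z(\gamma_i)$ vanish.

By Lemma~\ref{lem:torus}, the condition $z(\gamma_i)=0$ always holds in the odd case, and it reads $p_iw_i+q_iw_i'=0$ in the even case. Finally, the kernel of $K_s\to L_s$ has dimension $c(u)$.
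\end{proof}

\begin{lemma}\label{lem:coordinates}
One can select one of the two coordinates $w_i,w_i'$ for each $i\le r$, so that the selected coordinates give an injective map $L_s\to\CC^r$.
\end{lemma}

\begin{proof}
We may assume that $m$ and $n$ are even. The cup product, formed with $\beta$, of two classes on $M$ vanishes on $[\partial M]$. For classes in $K_s$ the tori $T_j$ with $j>r$ do not contribute. Hence $L_s$ is isotropic for a form
$$\omega(w,\tilde w)=\sum_{i=1}^r\kappa_i(w_i\tilde w_i'-w_i'\tilde w_i),\qquad\kappa_i=\pm\beta(e_i,e_i)^{-1}\ne0.$$

We prove the assertion for any subspace $L$ isotropic for such a form, by induction on $r$, the case $r=0$ being trivial. If $w_r$ and $w_r'$ both vanish on $L$, select either one and apply the induction hypothesis. Otherwise we may assume that $\tilde w_r\ne0$ for some $\tilde w\in L$, and we select $w_r$. Let $L'=\{w\in L\mid w_r=0\}$. The projection of $L'$ to the first $r-1$ planes has isotropic image. It is also injective, because an element $w$ of its kernel satisfies $0=\omega(w,\tilde w)=-\kappa_rw_r'\tilde w_r$. Now apply the induction hypothesis to the image.
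\end{proof}

\section{The multilinear forms}\label{sec:forms}

We now combine the two previous sections. The module $V=V_{m,n}$ is still fixed.

\begin{lemma}\label{lem:boundedL}
For a suitable choice of the vectors $e_i$, the space $L_s$ has a basis of algebraic vectors whose height is bounded independently of the long coefficient $s$.
\end{lemma}

\begin{proof}
Again we may assume that $m$ and $n$ are even. Each fixed element of $\Gamma$ acts on $V_{u(s)}$ by a matrix whose entries are fixed integral polynomials in the coordinates of $y_s$ and their complex conjugates. By Theorem~\ref{thm:height}, this matrix has bounded height. In particular $e_i$, which spans the common kernel of $\mu_i-1$ and $\lambda_i-1$, can be chosen of bounded height.

A cocycle $z$ is determined by its values on the generators, subject to the linear equations coming from the relators. Its class lies in $K_s$ if and only if there are vectors $b_j\in V$ with
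$$z(\mu_j)=(\mu_j-1)b_j,\qquad z(\lambda_j)=(\lambda_j-1)b_j\qquad(j>r).$$
Together these equations form a linear system of fixed size and bounded height. The space $L_s$ is the image of its space of solutions under \eqref{eq:restriction}, which is also a linear map of fixed size and bounded height.
\end{proof}

\begin{prop}\label{prop:key}
There is a finite set $\mathcal F$ of nonzero integral multilinear forms on $(\ZZ^2)^r$ such that every long $s$ at which none of them vanishes satisfies
$$c(M(s);V)=c(u(s)).$$
\end{prop}

\begin{proof}
Suppose that $s$ is long and that $c(M(s);V)\ne c(u(s))$. By Lemma~\ref{lem:formula}, $\ell=\dim L_s\ge1$. Take a basis $w^1,\dots,w^\ell$ of $L_s$ as in Lemma~\ref{lem:boundedL}. For a variable $x=(x_i,x_i')_{i\le r}\in(\CC^2)^r$, consider the $\ell\times r$ matrix
$$A_s(x)=\big(x_i\,w_i^a+x_i'\,(w^a)_i'\big)_{a\le\ell,\ i\le r}.$$
By Lemma~\ref{lem:coordinates}, it has rank $\ell$ for some $x$. So there is a set $I$ of $\ell$ columns whose minor is a nonzero polynomial in $x$. This minor is linear in $(x_i,x_i')$ for each $i\in I$. Multiplying it by $\prod_{i\notin I}x_i$, we obtain a nonzero multilinear form $G_s$ on $(\CC^2)^r$. Its $2^r$ coefficients are algebraic, of height bounded independently of $s$.

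By Lemma~\ref{lem:formula}, the matrix $A_s(s)$ has rank less than $\ell$. Hence $G_s(s)=0$. This is a linear equation of bounded height satisfied by the integer vector $s_1\otimes\dots\otimes s_r\in\ZZ^{2^r}$. By Lemma~\ref{lem:rational}, $F(s)=0$ for some $F$ in a finite set of nonzero integral multilinear forms, and this set does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrink $U$ so that Lemmas~\ref{lem:semicont} and \ref{lem:torus} hold for the three summands in \eqref{eq:sl4}. Take the union of the three sets given by Proposition~\ref{prop:key}. For each $i\le r$ and each nonzero $(p,q)\in\ZZ^2$ of norm less than $R$, add the form $(qp_i-pq_i)\prod_{j\ne i}p_j$.

If none of these forms vanishes at $s$, then $s$ is long, so $M(s)$ is hyperbolic. For each of the three summands $V$,
$$c(M(s);V)=c(u(s))\le c(0)=c(M;V).$$
Adding these inequalities proves the theorem.
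\end{proof}

\begin{remark}\label{rem:even}
The same proof applies to any sum of modules $V_{m,n}$ with $m$ and $n$ even. One example is $\mathfrak{su}(3,1)$, which has the same complexification as $\slf$ and governs complex hyperbolic deformations.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We show by induction that a nonzero multilinear form $F$ on $(\ZZ^2)^k$ has $O(X^{2k-2})$ zeros with all $s_i$ primitive and $|s_i|\le X$. For $k=1$ there are two such zeros at most. For $k>1$ write $F=p_kF'+q_kF''$, where, say, $F'\ne0$. Each $(s_1,\dots,s_{k-1})$ at which $F'$ is nonzero allows at most two primitive $s_k$. There are $O(X^{2k-4})$ other tuples, and each allows $O(X^2)$ values of $s_k$. Now apply Theorem~\ref{thm:main} with $r=k$.
\end{proof}

\section{Filling a single cusp}\label{sec:single}

In this section $r=1$, and we write $u,v$ for $u_1,v_1$. In view of Proposition~\ref{prop:key}, it remains to show that $c(u(s))$ stabilizes. The function $c$ is constant off a proper real algebraic subset, and we prove that such a subset contains few Dehn filling points. We need the following result; see \cite{BHMZ} for a second proof.

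\begin{thm}[Maurin \cite{Maurin}]\label{thm:maurin}
Let $C$ be an irreducible curve in an algebraic torus $G$, defined over $\Qb$ and not contained in a proper algebraic subgroup. Then only finitely many points of $C$ lie in the kernels of two independent characters of $G$.
\end{thm}

For long $s$, evaluate $u$ and $v$ at $u(s)$ and put
$$P_s=(e^u,e^v,e^{\bar u},e^{\bar v})\in(\Qb^*)^4.$$
We take $U$ so small that $P_s$ determines $u$ and $v$. Since $u$ and $v$ are independent over $\RR$, it then determines $s$.

\begin{lemma}\label{lem:curve}
Let $\Sigma$ be an infinite set of long and pairwise non-proportional vectors $s$. Then no algebraic curve in $(\CC^*)^4$ contains all $P_s$ with $s\in\Sigma$.
\end{lemma}

\begin{proof}
Otherwise, after passing to an infinite subset, the points $P_s$ lie on a closed irreducible curve $C$. It is defined over $\Qb$, since it contains infinitely many algebraic points. As $u(s)\to0$ along $\Sigma$, the curve contains the identity.

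Let $\Lambda\subset\ZZ^4$ be the group of characters equal to $1$ on $C$. If a power of a character lies in $\Lambda$, then the character is constant on $C$, and its value is $1$. So $\ZZ^4/\Lambda$ is torsion free. It is the character group of a subtorus $G\supset C$, and $C$ lies in no proper algebraic subgroup of $G$.

The characters $(s,0)$ and $(0,s)$ are trivial at $P_s$. By Theorem~\ref{thm:maurin}, they are dependent modulo $\Lambda$ for almost all $s\in\Sigma$. That is, $(as,bs)\in\Lambda$ for some integers $(a,b)\ne(0,0)$ depending on $s$.

Consider the homomorphism
$$\phi_s\colon\ZZ^4\to\CC,\qquad\phi_s(n_1,n_2,n_3,n_4)=n_1u+n_2v+n_3\bar u+n_4\bar v.$$
On a fixed basis of $\Lambda$ its values lie in $2\pi\ii\,\ZZ$ and tend to $0$. Hence $\phi_s$ vanishes on $\Lambda$ for almost all $s\in\Sigma$. But $\phi_s(as,bs)=2\pi\ii(a-b)$. Therefore $a=b$, and $(s,s)\in\Lambda$ for almost all $s\in\Sigma$.

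Using two non-proportional vectors $s$, we find that $\Lambda$ contains $(1,0,1,0)$ and $(0,1,0,1)$. Then $u+\bar u=v+\bar v=0$ for almost all $s\in\Sigma$. This is impossible, because $v/u$ is not real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume $V=V_{m,n}$. By Lemma~\ref{lem:slice}, the disc $y(U)$ lies in an irreducible component $C$ of $Z$, which is a curve. Let $\bar C$ be the complex conjugate curve. A point of the irreducible surface $C\times\bar C$ gives a pair of representations $(\rho,\rho')$, and hence a $\Gamma$--module $W=\Sym^m\rho\otimes\Sym^n\rho'$. At the point $(y(u),\overline{y(u)})$ this module is $V_u$.

Let $\mathcal S$ be the space of tuples $(z,b_1,\dots,b_k)$, where $z$ is a cocycle with values in $W$ whose restriction to $\pi_1(T_i)$ is the coboundary of $b_i\in W$. The kernel of $H^1(M;W)\to H^1(\partial M;W)$ has dimension
$$\dim\mathcal S-\sum_{i=1}^k\dim W^{\pi_1(T_i)}-\dim W+\dim W^\Gamma.$$
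The spaces $\mathcal S$, $W^{\pi_1(T_i)}$ and $W^\Gamma$ are kernels of matrices whose entries are regular functions on $C\times\bar C$. So this dimension has a constant value $d$ outside an algebraic subset $Y$ of dimension at most one.

If $c(u(s))\ne d$, then $(y_s,\bar y_s)\in Y$. So $P_s$ lies in the image of $Y$ under the morphism given by the coordinates $\xi_1^2,\eta_1^2$ on each of the two factors. This image is contained in an algebraic curve. By Lemma~\ref{lem:curve}, the long $s$ with $c(u(s))\ne d$ lie on finitely many lines through the origin. By Proposition~\ref{prop:key}, $c(M(s);V)=c(u(s))$ outside finitely many further lines. Finally, only finitely many $s$ are not long.
\end{proof}

Corollary~\ref{cor:dichotomy} is the case $V=\slf$: the stable value is $0$ as soon as $0$ is attained by infinitely many slopes.

\section{Examples}\label{sec:examples}

\subsection{The figure eight knot and the Whitehead link}

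\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Both exteriors are infinitesimally projectively rigid relative to the cusps \cite[Section~8]{HP}. Apply Theorem~\ref{thm:main} with $r=1$.
\end{proof}

For the figure eight knot, this confirms the expectation of \cite{Daly} up to a finite set of slopes, which we have not determined. The orbifold fillings $(n,0)$ are projectively flexible for large $n$ \cite[Proposition~1.8]{HP}. Hence the lines in Theorems~\ref{thm:main} and \ref{thm:constant} cannot be replaced by a finite subset of $\ZZ^2$. On the other hand, Theorem~\ref{thm:main} shows that the flexible orbifold fillings of this knot lie on finitely many lines.

For the Whitehead link we can also take $r=2$. A bilinear form of rank one is a product of two linear forms, and one of rank two vanishes on the graph of a projective transformation. So there are a finite set of slopes and finitely many $A_1,\dots,A_N\in PGL_2(\QQ)$ with the following property: a closed filling is infinitesimally projectively rigid unless one of its slopes is in the finite set, or some $A_j$ takes the first slope to the second.

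\subsection{Two-bridge knots}

\begin{proof}[Proof of Proposition~\ref{prop:so41}]
By \cite{Kapovich} (see also \cite{Scannell}), the group $H^1(N;\mathfrak{so}(4,1))$ vanishes for infinitely many slopes. Apply Theorem~\ref{thm:constant} with $V=\mathfrak{so}(4,1)$.
\end{proof}

\subsection{The exceptional set for several cusps}

The exponent in Corollary~\ref{cor:count} cannot be lowered in general. Filling one component of the Whitehead link along its meridian gives a solid torus, and hence $\asymp X^2$ non-hyperbolic closed fillings.

In the generality of Remark~\ref{rem:even}, it is not enough to exclude finitely many slopes on each cusp. Take $V=\RR$ and a hyperbolic link in $S^3$ with two components and linking number $\ell\ne0$. Then $c(M;\RR)=0$. In the standard meridian--longitude bases, $H^1(M(s);\RR)\ne0$ exactly when
$$p_1p_2-\ell^2q_1q_2=0,$$
and this equation has primitive solutions with both slopes arbitrarily long. For $V=\slf$ and $r\ge2$, we do not know whether exceptions with all slopes arbitrarily long actually occur among manifold fillings.

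\end{document}
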